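\documentclass[a4paper,12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Ch}{\hat{\mathbb{C}}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Co}{\mathcal{D}}
\newcommand{\Ex}{\mathcal{Z}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tO}{\tilde\Omega}
\DeclareMathOperator{\lmr}{lmr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{The Komatu-Loewner Equation for Infinitely Many Slits on Outer and Inner Boundary Components}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
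B\"ohm and Lauf proved that finitely many disjoint slits growing from the outer boundary of a finitely connected domain obey the Komatu-Loewner equation at almost every time, the weights being partial derivatives of the logarithmic mapping radius. We prove this equation for infinitely many slits in a domain of any connectivity. The slits may accumulate at each other and may start on outer or inner boundary components, provided that only finitely many components are used. This proviso cannot be dropped, even in a disk with a discrete set of punctures. The proof goes through an equation for general hulls, which covers every decreasing family of finitely connected domains.
\end{abstract}

\section{Introduction and results}

We ask for which systems of slits the Komatu-Loewner equation of \cite{BL} remains true. The domains to be slit are bounded and contain $0$; their connectivity is arbitrary. A \emph{hole} of $\Omega$ is a component of $\Ch\setminus\Omega$, the unbounded one included. Exhaust $\Omega$ by finitely connected domains with analytic boundary, and map these onto circularly slit disks, fixing $0$ with positive derivative and sending the outer boundary to $\partial\D$. The maps converge to the \emph{canonical map} $g$ of $\Omega$; see \cite{RW} and Lemma \ref{L:pot}. The \emph{logarithmic mapping radius} is $\lmr(\Omega):=\ln g'(0)$. For an open set, $\lmr$ refers to the component containing $0$.

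A \emph{slit system} in $\Omega$ is a finite or infinite sequence of continuous curves $\gamma_k:[0,T]\to\bar\Omega\setminus\{0\}$ with the following properties. Each $\gamma_k$ runs monotonically, possibly with rests, through a simple arc which starts on $\partial\Omega$ and otherwise lies in $\Omega$. The arcs are disjoint apart from their starting points, and
\[
\Omega_t:=\Omega\setminus\bigcup_k\gamma_k[0,t]
\]
is a domain for every $t$. The last condition is needed to speak of the canonical map $g_t:\Omega_t\to D_t$. It does not separate the slits: it allows, for instance, a radial slit together with its rotations by the angles $1/k$. We put
\[
\Omega_k(s,t):=\Omega\setminus\Big(\gamma_k[0,s]\cup\bigcup_{i\ne k}\gamma_i[0,t]\Big),\qquad
\lambda_k(t):=\lim_{s\searrow t}\frac{\lmr(\Omega_k(s,t))-\lmr(\Omega_t)}{s-t}.
\]
The limit is one-sided because $\Omega_k(s,t)$ need not be open for $s<t$.

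\begin{theorem}\label{T:weights}
Let $(\gamma_k)$ be a slit system whose starting points lie in finitely many holes of $\Omega$. Then for almost every $t$ all $\lambda_k(t)$ exist and
\[
\sum_k\lambda_k(t)=\frac{\mathrm d}{\mathrm dt}\lmr(\Omega_t).
\]
If $\Omega\setminus\bigcup_{i\ne k}\gamma_i[0,t]$ is open for all $t$, as it is for a finite system, then the limit defining $\lambda_k$ is two-sided almost everywhere.
\end{theorem}

Next we describe the kernel. Let $g_t^z$ be the canonical map of $\Omega_t$ with $z$ in place of $0$ as base point, and let $G_t(z,y):=-\ln|g_t^z(y)|$. A \emph{tip} at time $t$ is an accessible boundary point $x$ of $\Omega_t$ which lies in $\Omega_s$ for all $s<t$. Take a small disk $B\ni x$, and let $y$ tend to $x$ along a hyperbolic geodesic of a component of $B\cap\Omega_t$. We denote by $\Phi(x,\cdot\,;t)$ the analytic function on $D_t$ with $\Phi(x,0;t)=1$ and
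\begin{equation}\label{E:Phi}
\Re\,\Phi(x,g_t(z);t)=\lim_{y\to x}\frac{G_t(z,y)-G_t(z,x)}{G_t(0,y)-G_t(0,x)},
\end{equation}
where $G_t(z,x)$ is the boundary value at $x$. Wherever $\Phi$ occurs below, its existence and its independence of these choices are part of the assertion.

If $\Omega_t$ is finitely connected, \eqref{E:Phi} is a quotient of normal derivatives at $\xi=g_t(x)$. For $\xi\in\partial\D$ it gives the kernel of \cite[Lemma 10]{BL}, which maps $D_t$ onto the right half-plane with vertical slits. For $\xi$ on one side of a circular slit, and not an endpoint, it gives the function with a simple pole at $\xi$ whose real part is constant on each boundary component and zero on $\partial\D$.

\begin{theorem}\label{T:slits}
Let $(\gamma_k)$ be a slit system whose starting points lie in finitely many holes of $\Omega$. Then for almost every $t$ we have
\begin{equation}\label{E:KL}
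\dot g_t(z)=g_t(z)\sum_k\lambda_k(t)\,\Phi(\gamma_k(t),g_t(z);t)\qquad\text{for all }z\in\Omega_t .
\end{equation}
Terms with $\lambda_k(t)=0$ are omitted, and the series converges locally uniformly.
\end{theorem}

Both theorems rest on a result about general hulls. We call a decreasing family of domains $(\Omega_t)_{t\in[0,T]}$ with $\Omega_0=\Omega$ \emph{admissible} if there are points $a_0=\infty,a_1,\dots,a_m\notin\Omega$ such that the holes $K_t^j\ni a_j$ of $\Omega_t$ and their union $K_t$ satisfy:
\begin{itemize}
\item[(A1)] $\Omega\setminus\Omega_t\subset K_t$ for all $t$;
\item[(A2)] the times $\inf\{t: A\subset K_t\}$, where $A\subset K_T$ is a hole of $\Omega$, form a countable set.
\end{itemize}
No continuity in $t$ is assumed, and holes may merge.

\begin{theorem}\label{T:hulls}
Let $(\Omega_t)$ be admissible. For almost every $t$ there is a measure $\nu_t$ of total mass $\frac{\mathrm d}{\mathrm dt}\lmr(\Omega_t)$, carried by the tips at time $t$, such that
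\begin{equation}\label{E:KLgen}
\dot g_t(z)=g_t(z)\int\Phi(x,g_t(z);t)\,\nu_t(\mathrm dx)\qquad\text{for all }z\in\Omega_t .
\end{equation}
\end{theorem}

Proposition \ref{P:partial} will identify the values of $\nu_t$ as partial derivatives of $\lmr$. In finite connectivity no hypothesis on the growth is left.

\begin{corollary}\label{C:finite}
The conclusion of Theorem \ref{T:hulls} holds for every decreasing family of finitely connected domains.
\end{corollary}

The curves may also cross themselves, each other and the boundary.

\begin{corollary}\label{C:curves}
Let $\Omega$ have at most countably many holes, and let $\gamma_k:[0,T]\to\C\setminus\{0\}$ be countably many continuous curves starting in finitely many of them. Suppose that $\Omega\setminus\bigcup_k\gamma_k[0,t]$ is open for all $t$, and let $\Omega_t$ be its component containing $0$. Then for almost every $t$ all $\lambda_k(t)$ exist and \eqref{E:KL} holds, where curves with the same position at time $t$ are counted once.
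\end{corollary}

It is natural to expect Theorems \ref{T:weights} and \ref{T:slits} for all slit systems. This is false.

\begin{theorem}\label{T:counter}
There are a set $P\subset\D\setminus\{0\}$ without accumulation points in $\D$ and a slit system in $\D\setminus P$ such that, on a set of times of positive measure, all $\lambda_k(t)$ vanish although $\frac{\mathrm d}{\mathrm dt}\lmr(\Omega_t)>0$.
\end{theorem}

Section \ref{S:tools} expresses increments of $\ln|g_t|$ through a measure on Brownian paths. In Section \ref{S:hulls} we split each path at the point which the growing holes reach first, and obtain Theorem \ref{T:hulls}. Section \ref{S:weights} identifies the weights and proves Theorems \ref{T:weights} and \ref{T:slits}. Section \ref{S:counter} contains the counterexample. Three topological lemmas are proved in the appendix.

\begin{remark}
The equation for one slit goes back to Komatu \cite{Ko} and was developed by Bauer and Friedrich \cite{BF} and by Chen, Fukushima and Rohde \cite{CFR}. For finitely many slits on the outer boundary of a finitely connected domain, Theorems \ref{T:weights} and \ref{T:slits} correspond to Theorem 1 and Corollary 5 of \cite{BL}; branch points were studied in \cite{BS}. M.~and N.~Technau \cite{TT} obtained a Loewner equation for infinitely many slits in the half-plane, assuming that each slit can be separated from the closure of the union of the others. Equations with a driving measure are classical for simply connected domains \cite{Po65}. Murayama \cite{Mu} proved one for continuous growth from the outer boundary of a parallel slit half-plane of fixed finite connectivity.

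We borrow several ideas. The period matrix in Lemma \ref{L:rank} is classical, cf.\ \cite{BF}. Brownian motion with collapsed holes was brought into the subject in \cite{La,CFR}. Splitting a Markov path at a minimum is an old device \cite{Mi}, and Lawler and Werner \cite{LW} decomposed Brownian loops at the point where a Loewner curve first meets them. Formula \eqref{E:Had} is a variational formula of Hadamard type; for simply connected Loewner chains see \cite{VW}.
\end{remark}

\begin{remark}
For finitely many slits, \cite[Theorem 2]{BL} gives the equation at every time at which the weights exist. This fails for infinite systems. Let shrinking radial slits of $\D$ grow one at a time, $\gamma_{k+1}$ before $\gamma_k$, with $\lmr(\Omega_t)=t$; then all $\lambda_k(0)$ vanish. The slits here and in Theorem \ref{T:counter} have rests. We do not know which infinitely connected domains satisfy \eqref{E:KL} almost everywhere for all slit systems.
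\end{remark}

\section{Some basic tools}\label{S:tools}

For a bounded open set $O$ let $\Co(O)$ consist of the real $u\in C_c^\infty(\C)$ with $\supp\nabla u\subset O$. Let $H(O)\subset H^1(\C)$ be its completion for
\[
\En(u,v):=\frac1{2\pi}\int\nabla u\cdot\nabla v\dd A,\qquad \En(u):=\En(u,u).
\]
The \emph{potential} $G_O\varphi\in H(O)$ of a test function $\varphi\in C_c^\infty(O)$ is defined by $\En(G_O\varphi,v)=\int\varphi v\dd A$ for all $v\in H(O)$. We put $Q_O(\varphi,\psi):=\int\psi\,G_O\varphi\dd A$. If $\supp\varphi\subset\tilde O\subset O$, then $G_{\tilde O}\varphi$ is the orthogonal projection of $G_O\varphi$ onto $H(\tilde O)$, so
\begin{equation}\label{E:proj}
(Q_O-Q_{\tilde O})(\varphi,\varphi)=\En(G_O\varphi-G_{\tilde O}\varphi)=\min_{v\in H(\tilde O)}\En(G_O\varphi-v).
\end{equation}
For the same reason $G_{O_n}\varphi\to G_O\varphi$ if $O_n\nearrow O$. By $\varphi_z$ we denote a nonnegative test function of integral $1$ and small support which is radially symmetric about $z$.

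\begin{lemma}\label{L:pot}
On $\Omega\setminus\supp\varphi_z$ we have $G_\Omega\varphi_z=-\ln|g^z|$, the support being taken to be a disk. If $\tO\subset\Omega$ has the canonical map $\tilde g$, then $\log(\tilde g/g)$ is single-valued and
\begin{equation}\label{E:log}
\ln\Big|\frac{\tilde g}{g}(z)\Big|=(Q_\Omega-Q_{\tO})(\varphi_0,\varphi_z),\qquad z\in\tO.
\end{equation}
For $z=0$ the left side is $\lmr(\tO)-\lmr(\Omega)$.
\end{lemma}

\begin{proof}
Suppose first that $\Omega$ is bounded by finitely many analytic curves. Then $g^z(y)/(y-z)$ has a single-valued logarithm. The function
\[
y\mapsto-\ln\Big|\frac{g^z(y)}{y-z}\Big|-\int\ln|y-w|\,\varphi_z(w)\dd A(w)
\]
vanishes on the outer curve and is constant with zero flux on each inner one. By Green's formula it equals $G_\Omega\varphi_z$. Along an exhaustion of a general domain the potentials converge. Hence so do the maps, and the identity persists. Now \eqref{E:log} follows from the mean value property.
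\end{proof}

Let $(\Omega_t)$ be admissible. There are only finitely many times at which two of the $K^j_t$ merge or one of them ceases to be a point. It suffices to work on compact intervals free of such times. We restart the family at the left endpoint, and discard repeated $K_t^j$ and those which are points. So, up to the end of Section \ref{S:weights}, we may assume of an admissible family that
\begin{equation}\label{E:red}
\text{no $K_0^j$ is a point, and }K_T^0,\dots,K_T^m\text{ are pairwise disjoint.}
\end{equation}
The functions $t\mapsto\dist(q,K_t^j)$ with rational $q$ are monotone. Hence there is a countable set $\Ex$, containing $0$, $T$ and the times in (A2), such that
\begin{equation}\label{E:cont}
K^j_t=\bigcap_{s>t}K_s^j=\overline{\bigcup_{s<t}K_s^j},\qquad K_t\setminus\bigcup_{s<t}K_s\subset\Omega\qquad(t\notin\Ex).
\end{equation}

We call a domain $\tO$ \emph{intermediate} if $\Omega_T\subset\tO\subset\Omega$ and $\Omega\setminus\tO\subset\tilde K$, where $\tilde K$ is the union of the holes of $\tO$ containing the $a_j$. Let $\Co^0(\tO)$ consist of the $u\in\Co(\tO)$ vanishing on $\tilde K$, and define $H^0$, $G^0$, $Q^0$ from it as above. An index $t$ stands for $\Omega_t$. For $j=1,\dots,m$ fix $\chi_j\in\Co(\Omega_T)$ equal to $1$ on $K_T^j$ and to $0$ on the other $K_T^i$, and put $\kappa_j:=\Delta\chi_j/2\pi$. These are test functions in $\Omega_T$.

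\begin{lemma}\label{L:rank}
For an intermediate domain put
\[
b_j(\varphi):=\int\varphi\chi_j\dd A+Q^0(\varphi,\kappa_j),\qquad \Pi_{ij}:=\En(\chi_i,\chi_j)-Q^0(\kappa_i,\kappa_j).
\]
Then $\Pi$ is positive definite. With $c(\varphi):=\Pi^{-1}b(\varphi)$ and $\hat\varphi:=\varphi+\sum_jc_j(\varphi)\kappa_j$ we have
\begin{equation}\label{E:rank}
G\varphi=G^0\hat\varphi+\sum_jc_j(\varphi)\chi_j,\qquad Q(\varphi,\psi)=Q^0(\varphi,\psi)+b(\varphi)^T\Pi^{-1}b(\psi).
\end{equation}
Thus $Q(\varphi,\psi)$ is a smooth function of finitely many values of $Q^0$, with differential $\delta Q(\varphi,\psi)=(\delta Q^0)(\hat\varphi,\hat\psi)$.
\end{lemma}

\begin{proof}
We have $H=H^0+\operatorname{span}(\chi_j)$. The sum is direct, because elements of $H^0$ vanish quasi-everywhere on the continua $K_0^j$. The functions $e_j:=\chi_j+G^0\kappa_j$ therefore form a basis of $H\ominus H^0$. Their Gram matrix is $\Pi$, and $b_j(\varphi)=\int\varphi e_j\dd A$. This gives \eqref{E:rank}, and differentiation gives the rest.
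\end{proof}

Let $\Omega^*$ be the space obtained from $\Ch\setminus K_0$ by collapsing each hole of $\Omega$ to a point. The decomposition is upper semicontinuous, so $\Omega^*$ is a locally compact separable metric space. It contains $\Omega$ as a dense open subset. We identify subsets of $\Ch$ with their images in $\Omega^*$.

\begin{proposition}\label{P:diff}
There are a diffusion $X$ on $\Omega^*$, symmetric with respect to area measure on $\Omega$, and a null set which $X$ does not visit when started outside it, such that the following holds for all $y\in\Omega$ outside this set. Started at $y$, the process is a Brownian motion, run at constant speed, until it leaves $\Omega$. For every intermediate $\tO\ni y$ and every test function $\varphi$ in $\tO$,
\begin{equation}\label{E:green}
G^0_{\tO}\varphi(y)=\mathbf E_y\int_0^{\sigma}\varphi(X_r)\dd r,
\end{equation}
where $\sigma$ is the minimum of the lifetime and the hitting time of $\tilde K$.
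\end{proposition}

\begin{proof}
The algebra $\Co^0(\Omega)\subset C_c(\Omega^*)$ separates points, contains cut-off functions and is stable under smooth truncations. The form $\En$ on it is Markovian and local. It is closable in $L^2(\Omega)$, since all gradients vanish outside $\Omega$. So its closure, with domain $H^0(\Omega)$, is a regular local Dirichlet form with $\Co^0(\Omega)$ as a special standard core \cite[\S3.1]{FOT}.

We use the following facts from \cite[\S\S4.1--4.5, 7.2]{FOT}. Such a form belongs to a symmetric diffusion, which is unique up to a properly exceptional set. The diffusion killed on leaving an open set belongs to the closure of those core functions which are supported in this set.

For the open set $\Omega$ these functions form $C_c^\infty(\Omega)$, which gives the first claim. For $\Omega^*\setminus\tilde K$ they form $\Co^0(\tO)$, which gives \eqref{E:green} for almost every $y$. At a non-exceptional $y$, both sides of \eqref{E:green} differ from their means over small circles about $y$ by the same amount. Averaging over the radius proves \eqref{E:green} at $y$.
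\end{proof}

For $\varphi\ge0$, $\varphi\not\equiv0$, the potential $G^0_{\tO}\varphi$ is superharmonic and positive in $\tO$. By the strong Markov property at the hitting time of $\supp\varphi$, every $G^0_{\tO}\varphi$ is bounded and
\begin{equation}\label{E:dom}
|G^0_{\tO}\varphi|\le C\,G^0_{\tO}\varphi_0 .
\end{equation}

On continuous paths $\omega:[0,l]\to\Omega^*$ of variable duration $l$ we define
\[
\M_y:=\int_0^\infty\mathbf P_y\big(X|_{[0,l]}\in\cdot\,,\ l<\text{lifetime}\big)\dd l,\qquad \M:=\int_\Omega\M_y\dd A(y).
\]
Since $X$ is symmetric, $\M$ is invariant under time reversal. Write $\omega^r_\pm(s):=\omega(r\pm s)$. Reversibility and the Markov property give, for measurable $F\ge0$,
\begin{equation}\label{E:split}
\iint_0^lF(\omega_-^r,\omega_+^r)\dd r\,\M(\mathrm d\omega)=\int_\Omega\iint F(\alpha,\beta)\,\M_y(\mathrm d\alpha)\M_y(\mathrm d\beta)\dd A(y).
\end{equation}
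For test functions $\varphi,\psi\ge0$ in $\Omega_T$, the measure $\M_{\varphi,\psi}:=\varphi(\omega(0))\psi(\omega(l))\M$ is finite, and
\begin{equation}\label{E:avoid}
Q^0_{\tO}(\varphi,\psi)=\M_{\varphi,\psi}(\omega\text{ avoids }\tilde K).
\end{equation}

Finally we discuss normal derivatives. A disk $B$ is \emph{small} if $\bar B$ lies in $\Omega$ and meets only one of the $K_T^j$. Let $x\in B$ be a tip at a time $t\notin\Ex$. By Lemma \ref{L:access}, all paths in $\Omega_t$ ending at $x$ end in the same simply connected component $V$ of $B\setminus K_t$, and their images under a Riemann map $f:V\to\D$ end at the same point $\zeta$. The map $f$ extends across the open arcs which form $\partial V\setminus K_t\subset\partial B$. For $\delta\ge0$ let $E_\delta\subset\partial\D$ be the image of the points of these arcs at distance $>\delta$ from $K_t$. Note that $\zeta\notin\bar E_\delta$ for $\delta>0$.

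Let $u=G_t^0\varphi$, where $\varphi\ge0$ has its support outside $\bar B$. By \eqref{E:green}, $u\circ f^{-1}$ is the Poisson integral of its values on $E_0$. For $y\in B\setminus K_t$ let
\[
u^\delta(y):=\mathbf E_y\big[u(X_\sigma);\ \dist(X_\sigma,K_t)>\delta\big],
\]
where $\sigma$ is now the exit time from $B\setminus K_t$. On $V$ this is the part of the Poisson integral coming from $E_\delta$. So for $\delta>0$, and along every path ending at $x$,
\begin{equation}\label{E:normal}
\frac{u^\delta(y)}{1-|f(y)|}\longrightarrow\partial_x^\delta u:=\frac1\pi\int_{E_\delta}\frac{u(f^{-1}(w))}{|w-\zeta|^2}\,|\mathrm dw| .
\end{equation}
As $\delta\searrow0$ this increases to $\partial_xu:=\partial^0_xu\le\infty$. If $\partial_xu<\infty$, then by dominated convergence $u(y)/(1-|f(y)|)\to\partial_xu$ as $f(y)\to\zeta$ nontangentially. We call $x$ \emph{regular} if $\partial_xG_t^0\varphi_0<\infty$ for arbitrarily small disks $B\ni x$.

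\begin{lemma}\label{L:kernel}
Let $x$ be a regular tip at time $t\notin\Ex$. There are harmonic functions $P_x>0$ and $p_x$ on $\Omega_t$ such that
\[
\frac{G_t^0\varphi(y)}{G_t^0\varphi_0(y)}\to P_x(\varphi):=\int P_x\varphi\dd A,\qquad
\frac{G_t\varphi(y)-G_t\varphi(x)}{G_t^0\varphi_0(y)}\to P_x(\hat\varphi)=\int p_x\varphi\dd A
\]
for every test function $\varphi$ in $\Omega_t$ and every small disk $B\ni x$, as $y\to x$ along a geodesic of $V$. Both functions are locally bounded, uniformly in $x$ for fixed $t$. Moreover $p_x=\Re\Psi_x$ for an analytic function $\Psi_x$ with real $\Psi_x(0)$. If $p_x(0)\ne0$, then $\Phi(x,g_t(z);t)$ exists and equals $\Psi_x(z)/p_x(0)$.
\end{lemma}

\begin{proof}
If $\bar B$ misses the supports and $\partial_xG_t^0\varphi_0<\infty$, the first quotient has a nontangential limit by \eqref{E:dom}. Let $\tilde V$, $\tilde f$ belong to a larger small disk. Being positive and superharmonic, $G_t^0\varphi_0$ is at least $c(1-|\tilde f|)$ on $\tilde V$. So $(1-|\tilde f|)/(1-|f|)$ is bounded along the radius at $\zeta$. By the Julia-Carath\'eodory theorem \cite[\S4.3]{Po}, $\tilde f\circ f^{-1}$ has a finite nonzero angular derivative at $\zeta$. Hence geodesics of $\tilde V$ ending at $x$ are nontangential in $V$. The first limit therefore exists for every small disk and does not depend on it.

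This limit is a positive linear functional of $\varphi$. It vanishes at $\Delta v$ for $v\in C_c^\infty(\Omega_t)$, since $G_t^0\Delta v=-2\pi v$. Weyl's lemma yields $P_x$, with $P_x(0)=1$. By \eqref{E:rank} the second limit exists, with
\[
p_x=P_x+\sum_{i,j}(\Pi^{-1})_{ij}P_x(\kappa_i)\,e_j .
\]
The $e_j$ are harmonic in $\Omega_t$, and the bounds follow from Harnack's inequality. For $v\in\Co(\Omega_t)$ the function $G_t\Delta v=-2\pi v$ is constant near $x$, so $\int p_x\Delta v\dd A=0$. Let $v$ pass from $1$ to $0$ in a collar of a smooth Jordan curve in $\Omega_t$. Then this says that $p_x$ has no flux through the curve. So $\Psi_x$ exists, and the last claim follows from Lemma \ref{L:pot}.
\end{proof}

\section{Proof of Theorem \ref{T:hulls}}\label{S:hulls}

For a point $x$ and a path $\omega$ put
\[
\theta(x):=\inf\{t:x\in K_t\},\qquad\tau(\omega):=\inf\{t:\omega\text{ meets }K_t\},
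\]
with $\inf\emptyset=\infty$. For $t\notin\Ex$, the path meets $K_t$ if and only if $\tau\le t$. We call $\omega$ \emph{good} if $\tau\in[0,T]\setminus\Ex$ and there is exactly one $\rho$ with $\omega(\rho)\in K_\tau$. We then put $Y:=\omega(\rho)$. By \eqref{E:cont}, $Y$ lies in $\Omega$. So if $\omega$ has positive duration, $Y$ is a tip at time $\tau=\theta(Y)$.

\begin{lemma}\label{L:good}
$\M$-almost every path with $\tau\in[0,T]\setminus\Ex$ is good.
\end{lemma}

\begin{proof}
Fix $t\in[0,T]\setminus\Ex$. When $X$ first hits $K_t$, it is either in some $K_s$ with $s<t$, or at a point $x\in\Omega\cap K_t^j$. In the second case it immediately makes small closed loops around $x$. By \eqref{E:cont}, such a loop meets the continuum $K_s^j$ for some $s<t$. Hence $\M_y(\tau=t)=0$ for every non-exceptional $y$.

If $\omega$ meets $K_\tau$ twice, then $\tau(\omega^r_-)=\tau(\omega^r_+)=\tau(\omega)$ for an interval of $r$. By \eqref{E:split} and Fubini's theorem, such paths with $\tau\in[0,T]\setminus\Ex$ form a null set.
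\end{proof}

In the next proposition and its proof, integrals extend over good paths only. Let $\mu$ be the image of $\M_{\varphi_0,\varphi_0}$ under $Y$.

\begin{proposition}\label{P:touch}
The measure $\mu$ is carried by regular tips. For test functions $\varphi,\psi\ge0$ in $\Omega_T$ and Borel functions $h\ge0$,
\[
\int h(Y)\dd\M_{\varphi,\psi}=\int h(x)P_x(\varphi)P_x(\psi)\,\mu(\mathrm dx).
\]
\end{proposition}

\begin{proof}
1) Let $\varphi\not\equiv0$. Let $B$ be a small disk with rational centre and radius whose closure misses the supports of $\varphi$ and $\varphi_0$. Let $h$ be bounded and vanish outside $B$. Denote by $A_\delta$ the set of good paths with $Y\in B$ whose last point on $\partial B$ before $\rho$ has distance $>\delta$ from $K_\tau$. Among the good paths starting outside $\bar B$, these sets increase to $\{Y\in B\}$ as $\delta\searrow0$.

Let $I_\epsilon(\omega)$ be the set of $r\in(\rho-\epsilon,\rho)$ with $\omega[r,\rho]\subset B$, and put $u_t:=G_t^0\varphi$. Write $\alpha=\omega_-^r$ and $\beta=\omega^r_+$. We have $\omega\in A_\delta$ and $r\in I_\epsilon(\omega)$ if and only if
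\begin{itemize}
\item $\beta$ belongs to the set $W_\epsilon$ of good paths with $0<\rho<\epsilon$ and $\beta[0,\rho]\subset B$, and
\item $\alpha$ avoids $K_{\tau(\beta)}$, and its first point on $\partial B$ has distance $>\delta$ from $K_{\tau(\beta)}$.
\end{itemize}
The $\M_y$-integral of $\varphi(\alpha(l))$ over these $\alpha$ is $u^\delta_{\tau(\beta)}(y)$. So \eqref{E:split} gives, for Borel $k\ge0$,
\begin{multline}\label{E:key}
\int_{A_\delta}h(Y)\int_{I_\epsilon}k(\tau,\omega(r))\dd r\dd\M_{\varphi,\psi}\\
=\int_B\int_{W_\epsilon}h(Y)\,k(\tau,y)\,u_\tau^\delta(y)\,\psi(\beta(l))\,\M_y(\mathrm d\beta)\dd A(y).
\end{multline}

2) Put $v_t:=G_t^0\varphi_0$ and let $\delta,\eta>0$. Apply \eqref{E:key} to $(\varphi,\delta)$ with $k=v^\eta/(u^\delta+v^\eta)$, and to $(\varphi_0,\eta)$ with $k=u^\delta/(u^\delta+v^\eta)$, where $0/0:=0$. The right sides agree. Divide by $\epsilon$ and let $\epsilon\to0$. We have $\partial_Y^\delta u>0$ on $A_\delta$ and $\partial_Y^\eta v>0$ on $A_\eta$. So \eqref{E:normal} and dominated convergence yield
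\[
\int_{A_\delta}h(Y)\frac{\partial_Y^\eta v}{\partial_Y^\delta u+\partial_Y^\eta v}\dd\M_{\varphi,\psi}
=\int_{A_\eta}h(Y)\frac{\partial_Y^\delta u}{\partial_Y^\delta u+\partial_Y^\eta v}\dd\M_{\varphi_0,\psi}.
\]
This extends to unbounded $h\ge0$. The quotients are Borel functions of $\omega$, being limits along $\omega$, and they depend only on $Y$. By Lusin's separation theorem they are Borel functions of $Y$. We may therefore absorb the left one into $h$ where $\partial_Y^\eta v>0$. Letting $\delta\searrow0$, we obtain
\begin{equation}\label{E:ratio}
\int_{\{\partial_Y^\eta v>0\}}h(Y)\dd\M_{\varphi,\psi}=\int_{A_\eta}h(Y)\frac{\partial_Yu}{\partial^\eta_Yv}\dd\M_{\varphi_0,\psi}.
\end{equation}

3) Take $\varphi=\varphi_0$ and $h=1_B$. The left side of \eqref{E:ratio} is finite, so $\partial_Yv<\infty$ holds $\M_{\varphi_0,\psi}$-almost everywhere on $A_\eta$. Since $\eta$ and $B$ are arbitrary, $Y$ is regular for $\M_{\varphi_0,\psi}$-almost every good path. Now compare \eqref{E:ratio} with the same formula for $\varphi_0$ and $h(x)P_x(\varphi)=h(x)\partial_xu/\partial_xv$ in place of $\varphi$ and $h$. The right sides agree, and $\eta\searrow0$ gives
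\[
\int h(Y)\dd\M_{\varphi,\psi}=\int h(Y)P_Y(\varphi)\dd\M_{\varphi_0,\psi}.
\]
Countably many disks $B$ cover the tips, so this holds for all $h\ge0$. By time reversal we may replace $\M_{\varphi_0,\psi}$ with $\M_{\psi,\varphi_0}$. A second application of the formula completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:hulls}]
1) Disintegrate $\mu$ with respect to $\theta$. Multiply the conditional measures by the density of the absolutely continuous part of $\mu\circ\theta^{-1}$, and call the result $\mu_t$. For almost every $t$ this is a finite measure on the regular tips at time $t$. For every $\mu$-integrable $h$, the function $t\mapsto\int_{\{\theta\le t\}}h\dd\mu$ has the derivative $\int h\dd\mu_t$ almost everywhere.

Paths with $\tau\in\Ex$ contribute to \eqref{E:avoid} a monotone jump function of $t$, whose derivative vanishes almost everywhere. So Lemma \ref{L:good} and Proposition \ref{P:touch} give
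\[
-\frac{\mathrm d}{\mathrm dt}Q_t^0(\varphi,\psi)=\int P_x(\varphi)P_x(\psi)\,\mu_t(\mathrm dx)
\]
for almost every $t$. By bilinearity this holds for test functions of any sign. Fix $t\notin\Ex$ at which it holds for all pairs taken from the $\kappa_j$ and the $\varphi_z$, where $z$ runs through a countable dense subset of $\Omega_T$ containing $0$. For these $z$, Lemmas \ref{L:rank} and \ref{L:kernel} show that
\begin{equation}\label{E:Had}
-\frac{\mathrm d}{\mathrm dt}Q_t(\varphi_0,\varphi_z)=\int p_x(0)\,p_x(z)\,\mu_t(\mathrm dx).
\end{equation}

2) By \eqref{E:cont}, each compact subset of $\Omega_t$ lies in $\Omega_s$ for $s$ near $t$. For $\varphi\ge0$ the function $G_s^0\varphi-G_t^0\varphi$ is harmonic in $\Omega_s\cap\Omega_t$, and it has one sign by \eqref{E:green}. Harnack's inequality in each argument gives
\[
|(Q^0_s-Q^0_t)(\varphi,\psi)|\le C\|\varphi\|_1\|\psi\|_1\,|(Q_s^0-Q_t^0)(\varphi_0,\varphi_0)|
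\]
for $\varphi,\psi$ supported in a fixed compact subset of $\Omega_t$. With \eqref{E:rank} we get
\begin{equation}\label{E:Lip}
(Q_s-Q_t)(\varphi_w,\varphi_z)=O(|s-t|),\quad\text{locally uniformly for }w,z\in\Omega_t .
\end{equation}
By \eqref{E:log}, the analytic functions $(s-t)^{-1}\log(g_s/g_t)$, which are real at $0$, form a normal family as $s\to t$. By \eqref{E:Had} and the identity theorem, their only limit function is $\int p_x(0)\Psi_x\,\mu_t(\mathrm dx)$. This is \eqref{E:KLgen} with
\[
\nu_t(\mathrm dx):=p_x(0)^2\,\mu_t(\mathrm dx).
\]
The integral converges absolutely and locally uniformly by Lemma \ref{L:kernel}. The value at $z=0$ gives the total mass.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:finite}]
For rational $q$ and $t\ge q$, let $\Omega_t^q$ be the complement of those holes of $\Omega_t$ which meet $\Ch\setminus\Omega_q$. This is an admissible family on $[q,T]$. Put $S_q:=\{t>q:\Omega^q_t=\Omega_t\}$. As in \eqref{E:cont}, for all but countably many $t$ the set $\bigcup_{s<t}(\Ch\setminus\Omega_s)$ is dense in $\Ch\setminus\Omega_t$. It then meets each of the finitely many holes, so $t$ lies in some $S_q$.

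It is thus enough to consider a point $t\in S_q$ of outer density one at which the preceding proof applies to $(\Omega^q_s)$. Both families have the same tips at time $t$. For $s$ near $t$ choose $s_-\le s\le s_+$ in $S_q$ with $s_+-s_-=o(|s-t|)$. As quadratic forms, $0\le Q_{s_-}-Q_s\le Q_{s_-}-Q_{s_+}$. By \eqref{E:log} and the Cauchy-Schwarz inequality,
\[
\Big(\ln\Big|\frac{g_s}{g_{s_-}}(z)\Big|\Big)^2\le(Q_{s_-}-Q_{s_+})(\varphi_0,\varphi_0)\cdot(Q_{s_-}-Q_{s_+})(\varphi_z,\varphi_z).
\]
The first factor is $o(|s-t|)$, because $\lmr(\Omega_s^q)$ is differentiable at $t$. The second is $O(|s-t|)$ locally uniformly, by \eqref{E:Lip}. Hence the canonical maps of the two families have the same derivative at $t$.
\end{proof}

\section{Proof of Theorems \ref{T:weights} and \ref{T:slits}}\label{S:weights}

The following expansion describes what happens when two parts of a hull are advanced by different amounts of time.

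\begin{proposition}\label{P:partial}
Let $(L^1_t)$ and $(L^2_t)$ be increasing families of compact subsets of $\Ch\setminus\{0\}$, all of whose components contain one of the $a_j$. Let $\Omega(s_1,s_2)$ be the component of $\Omega\setminus(L^1_{s_1}\cup L^2_{s_2})$ containing $0$, and suppose that $\Omega_t:=\Omega(t,t)$ is admissible with these $a_j$. Then for almost every $t$, as $h_1,h_2\to0$,
\begin{multline*}
\lmr(\Omega(t+h_1,t+h_2))-\lmr(\Omega_t)=h_1\,\nu_t(L_t^1\setminus L_t^2)+h_2\,\nu_t(L_t^2\setminus L_t^1)\\
+\max(h_1,h_2)\,\nu_t(L^1_t\cap L_t^2)+o(|h_1|+|h_2|).
\end{multline*}
\end{proposition}

\begin{proof}
1) The hypotheses survive the reduction to \eqref{E:red}: we add the new $K_0$ to the $L^i_t$ and omit the discarded point holes. Fix test functions $\varphi,\psi\ge0$ in $\Omega_T$, and let $\tau_i(\omega):=\inf\{t:\omega\text{ meets }L_t^i\}$. By Lemma \ref{L:sub}, the domains $\Omega(s_1,s_2)$ are intermediate, $\tau=\min(\tau_1,\tau_2)$ for paths starting in $\Omega_T$, and
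\[
Q^0_{\Omega(s_1,s_2)}(\varphi,\psi)=\M_{\varphi,\psi}(\omega\text{ avoids }L^1_{s_1}\cup L^2_{s_2}).
\]

2) Let $R_r$ be the set of paths for which $\tau_1\neq\tau_2$ and both lie in $[t-r,t+r]$. We claim that
\begin{equation}\label{E:diag}
\M_{\varphi,\psi}(R_r)=o(r)\quad\text{for almost every }t.
\end{equation}
Let $d_\epsilon$ be the density of the absolutely continuous part of the distribution of $\tau$ on $\{0<|\tau_1-\tau_2|<\epsilon\}$. By Lebesgue's theorem, $\limsup_{r\to0}\M_{\varphi,\psi}(R_r)/2r\le d_\epsilon(t)$ almost everywhere. The sets $\{0<|\tau_1-\tau_2|<\epsilon\}$ decrease to the empty set, so $\int d_\epsilon\dd t\to0$ as $\epsilon\to0$. This proves \eqref{E:diag}.

3) Let $S_1,S_2,S_3$ be the events $\tau_1<\tau_2$, $\tau_2<\tau_1$, $\tau_1=\tau_2$. Let $\Lambda^1_t,\Lambda_t^2,\Lambda_t^3$ be the sets $L_t^1\setminus L^2_t$, $L^2_t\setminus L^1_t$, $L^1_t\cap L_t^2$. Put $F_i(s):=\M_{\varphi,\psi}(S_i,\ \tau\le s)$.

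For all but countably many $t$ we have $L^i_t=\bigcap_{s>t}L_s^i\subset K_t$. A good path with such a value of $\tau$ satisfies $\tau_i=\tau$ if and only if $Y\in L^i_\tau$. By Proposition \ref{P:touch}, almost everywhere
\[
F_i'(t)=\int_{\Lambda_t^i}P_x(\varphi)P_x(\psi)\,\mu_t(\mathrm dx).
\]
Put $h_3:=\max(h_1,h_2)$ and $r:=|h_1|+|h_2|$. A path in $S_i\setminus R_r$ avoids $L^1_{t+h_1}\cup L^2_{t+h_2}$ if $\tau>t+h_i$, and meets it if $\tau<t+h_i$. If $F_i'(t)$ exists, the jump of $F_i$ at $t+h_i$ is $o(r)$. So \eqref{E:diag} gives, for almost every $t$,
\[
\big(Q_t^0-Q^0_{\Omega(t+h_1,t+h_2)}\big)(\varphi,\psi)=\sum_{i=1}^3h_i\int_{\Lambda^i_t}P_x(\varphi)P_x(\psi)\,\mu_t(\mathrm dx)+o(r).
\]
By bilinearity this holds for $\varphi,\psi\in\{\varphi_0,\kappa_1,\dots,\kappa_m\}$. Since $P_x(\hat\varphi_0)^2\mu_t=\nu_t$, the assertion follows from Lemma \ref{L:rank} and \eqref{E:log}.
\end{proof}

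\begin{proof}[Proof of Theorems \ref{T:weights} and \ref{T:slits} and of Corollary \ref{C:curves}]
Choose $a_0=\infty$ and one point $a_j$ in each bounded hole containing a starting point. For a slit system, (A1) is clear and (A2) follows from Lemma \ref{L:sier}. In Corollary \ref{C:curves}, (A2) is clear, and (A1) follows from Lemma \ref{L:sub} applied to the closure of $K_0\cup\bigcup_k\gamma_k[0,t]$. So Theorem \ref{T:hulls} applies.

A tip at time $t$ lies in $\Omega\cap\partial\Omega_t$. As $\Omega\setminus\bigcup_k\gamma_k[0,t]$ is open, it lies on some $\gamma_k[0,t]$. It lies on no $\gamma_i[0,s]$ with $s<t$. Hence $\nu_t$ is carried by the countably many points $\gamma_k(t)$. Apply Proposition \ref{P:partial} with $L_t^1=K_0\cup\gamma_k[0,t]$, $L^2_t=K_t$ and $h_1>0=h_2$. It shows that, almost everywhere,
\[
\lambda_k(t)=\nu_t(L_t^1)=\nu_t(\{\gamma_k(t)\}).
\]
Thus \eqref{E:KLgen} becomes \eqref{E:KL}, and the weights add up to the mass of $\nu_t$.

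Under the additional hypothesis of Theorem \ref{T:weights}, the sets $L^2_t:=K_0\cup\bigcup_{i\ne k}\gamma_i[0,t]$ are compact by Lemma \ref{L:sier}. The intersection $L_t^1\cap L_t^2=K_0$ contains no tip. Proposition \ref{P:partial} with $h_2=0$ and $h_1$ of either sign gives the two-sided limit.
\end{proof}

\section{Slits on infinitely many boundary components}\label{S:counter}

A slit which nearly follows a level line of $|g_t|$ hardly changes $\lmr$. The change comes later, when the gap between this slit and the outer boundary is narrowed. We narrow the gap with smaller slits of the same kind, and iterate. In the limit a fixed part of the change is due to no slit at all.

\begin{proof}[Proof of Theorem \ref{T:counter}]
1) \emph{The curves.} We work in the square $R=(-2,2)\times(0,4)$ with base point $2\mathrm i$ and $\varphi:=\varphi_{2\mathrm i}$; a Riemann map carries the result to $\D$. The letters $c,C$ denote positive absolute constants. For $n\ge n_0$, where $n_0$ is large, put
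\[
N_n:=4^n,\qquad w_n:=2^{n(n-1)/2},\qquad d_n:=w_nN_n .
\]
We define \emph{blocks}, which are closed polygons standing on the real axis. A block of level $n$ has a \emph{foot}, a rectangle on the axis which is $3w_n$ times as long as it is high. The only block of level $n_0$ is $Z_*:=[0,1]\times[0,1/(3w_{n_0})]$, and it is its own foot. Let $Z$ have level $n$, and write $N,w,d$ for $N_n,w_n,d_n$. In rescaled coordinates $(x,y)$ its foot is $[0,3d]\times[0,N]$. The \emph{children} of $Z$ are the nested blocks of level $n+1$
\[
Z_i:=\big([d-i,2d+i]\times[0,i]\big)\cup\big([2d+i,2d+i+\tfrac12]\times[0,h]\big),\qquad i=1,\dots,N-1,
\]
where $h:=1/(6w_{n+1})$. The second rectangle is the foot of $Z_i$. We put $Z_0:=\emptyset$. The leftmost and the rightmost vertical edge of a block are its \emph{doors}. The upper boundary arc joining their tops is its \emph{roof}.

Each block gets a time interval, its \emph{period}; that of $Z_*$ is $[0,1]$. A period consists of three equal phases. In the first, the roof is grown from its left endpoint. The second is divided equally into the periods of $Z_1,\dots,Z_{N-1}$, in this order. In the third, the doors are grown upwards.

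Let $\Omega$ be $R$ without the left endpoints of the roofs, and let $O_t$ be $\Omega$ without the curves grown up to time $t$. The curves and punctures are locally finite in $R$. So $O_t$ is open, and isolated punctures do not affect $H(O_t)$. For the moment the doors touch the roofs; this will be corrected in step 6. The potential $u_t:=G_{O_t}\varphi$ vanishes on completed blocks. For $\ell(t):=\lmr(O_t)$ we have $\ell(t)-\ell(s)=\En(u_s-u_t)$ if $s<t$. Let $\Delta(Z)$ be the increase of $\ell$ during the period of $Z$. Then
\begin{equation}\label{E:inside}
\int_Z|\nabla u_t|^2\dd A\le2\pi\Delta(Z)\qquad\text{for $t$ in the period of $Z$.}
\end{equation}

2) \emph{A bound for the potential.} Fix a block $Z$ of level $n$ and a child $Z_i$, and use the coordinates above. Let $u\ge0$ be the potential at the start of the period of $Z_i$. By \eqref{E:inside}, the foot of $Z$ has vertical cross-sections in $x\le d/2$ and in $x\ge5d/2$ on which $\int|\partial_yu|^2\dd y\le4\pi\Delta(Z)/d$. The function $u$ vanishes on the axis and on $Z_{i-1}$, and is constant on the roof of $Z$. The Cauchy-Schwarz inequality and the maximum principle give
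\[
u\le M:=\sqrt{4\pi\Delta(Z)/w}\qquad\text{on }[d/2,5d/2]\times[0,N].
\]

3) \emph{The first phase of $Z_i$.} Choose $\alpha\in[0,M]$ such that $q:=\alpha(y-i+1)^+$ agrees with $u$ for $y=N$, and put $v:=u-q$. This function vanishes on the top and the bottom of the foot of $Z$, and on $Z_{i-1}$. Let $\eta(x)$ be $1$ on $[d-2N,2d+2N]$, zero outside $[d-3N,2d+3N]$, and linear in between. On its support $|v|\le M$. We extend $\eta v$ by zero outside the foot. We have $\int\nabla u\cdot\nabla(\eta^2v)\dd A=0$, and $v(x,i-1)=0$ for $d\le x\le2d$. Therefore
\begin{equation}\label{E:edge}
\int|\nabla(\eta v)|^2\dd A=\int v^2|\nabla\eta|^2\dd A+\alpha\int\eta^2v(x,i-1)\dd x\le CNM^2 .
\end{equation}
Integrate $|\nabla q|^2\le2|\nabla u|^2+2|\nabla v|^2$ over $[d,2d]\times[i-1,i]$. By \eqref{E:inside} and \eqref{E:edge},
\[
\alpha^2d\le C\big(\Delta(Z_i)+NM^2\big).
\]
Let $\Gamma$ be the roof of $Z_i$ without its top edge, and $\chi:=\min(1,y^+/h)\,(1-4\dist(\cdot,\Gamma))^+$. Then $\En(\chi)\le C(N+w_{n+1})$. The function $u-\eta v+(\alpha\chi-q)^+$ equals $\alpha$ on the roof of $Z_i$, and it agrees with $u$ on $\partial R$ and on all earlier curves. So it is a competitor in \eqref{E:proj}. Since $w_{n+1}=2^{-n}d$, the increase of $\ell$ in the first phase is at most
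\begin{equation}\label{E:loss}
C\big(NM^2+2^{-n}\Delta(Z_i)\big).
\end{equation}

4) \emph{The third phase of $Z_i$.} Let $H'$ and $H''$ be the spaces $H(O_t)$ at the start and at the end of the second phase. Let $e'\in H'$ have least energy among the functions equal to $1$ on the roof of $Z_i$. Passing from $H'$ to the subspace of functions vanishing on this roof lowers $Q(\varphi,\varphi)$ by
\[
J':=\Big(\int\varphi e'\dd A\Big)^2\Big/\En(e')\le\Delta(Z_i).
\]
Define $e''$ and $J''$ in the same way. The net effect of the second phase is to enlarge the unbounded hole, so $0\le e''\le e'\le1$ by the maximum principle. The rectangle $[d,2d]\times[i-1,i]$ shows $\En(e')\ge cd$. A function like $\chi$, formed with the whole roof, shows $\En(e')\le Cd$. The gap between the roof of $Z_i$ and its last child shows $\En(e'')\ge cd_{n+1}$. Hence
\[
J'\le C/d,\qquad J''\le C2^{-n}J'\le C2^{-n}\Delta(Z_i).
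\]
Let $u^*$ be the potential in the above subspace of $H'$. Again by the maximum principle, $0\le u^*\le u$. Put $\chi^*:=(1-4\dist(\cdot,\text{doors of }Z_i))^+$. As $\En(u^*,(\chi^*)^2u^*)=0$, we have
\[
\En(\chi^*u^*)=\frac1{2\pi}\int(u^*)^2|\nabla\chi^*|^2\dd A\le CNM^2 .
\]
So requiring the functions to vanish on the doors as well lowers $Q(\varphi,\varphi)$ by at most a further $CNM^2$. After that the interior of $Z_i$ is irrelevant, and $Q(\varphi,\varphi)$ has its value at the end of the period. The same bound holds a fortiori if we start from the subspace of $H''$.

Thus the third phase increases $\ell$ by at most $J''+CNM^2$, which is again bounded by \eqref{E:loss}. The last two phases together increase it by at most $J'+CNM^2$.

5) \emph{Summation.} Let $S_n$ be the sum of $\Delta(Z)$ over the blocks of level $n$. Then $S_n\le\Lambda:=\lmr(R\setminus Z_*)-\lmr(R)$. We have $\Lambda\le C/w_{n_0}$, because the Green function of $R$ has this bound on $Z_*$. The difference $S_{n+1}-S_{n+2}$ is the total increase during the first and third phases of level $n+1$. Since $N_n^2/w_n\le2^{-n}$, steps 2 to 4 give
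\begin{equation}\label{E:sum}
S_{n+1}-S_{n+2}\le C2^{-n}\Lambda,\qquad\max_{\text{level }n+1}\Delta\le C2^{-n}\qquad(n\ge n_0).
\end{equation}
Now form $J'$ and $J''$ for $Z_*$. Its roof has harmonic measure at least $c$ at the base point, while $\En(e')\le Cw_{n_0}$ and $\En(e'')\ge cd_{n_0}$. So for large $n_0$
\begin{equation}\label{E:root}
S_{n_0+1}\ge J'-J''\ge c/w_{n_0}-C/d_{n_0}\ge c\Lambda .
\end{equation}

6) \emph{Opening the doors.} Let one door stop a distance $\epsilon$ short of its roof. We claim that, at each fixed time after this door has been grown, $\ell$ tends to its former value as $\epsilon\to0$. Call the new open sets $O^\epsilon$ and the former one $O$. It suffices to show that every $u\in\bigcap_\epsilon H(O^\epsilon)$ lies in $H(O)$.

The trace of $u$ is zero on the door and constant on the roof. Traces of $H^1$-functions have no jumps, so the constant is zero. Let $\chi$ be a smooth cut-off function equal to $1$ near the corner between door and roof, whose support meets no other curve and lies in $R$. Then $\chi u\in H_0^1(O)\subset H(O)$. Fix a small $\epsilon$ and approximate $u$ by $u_k\in\Co(O^\epsilon)$. The values of $u_k$ on the roof tend to zero. After subtracting multiples of a fixed function, we may assume that they are zero. Then $(1-\chi)u_k\in\Co(O)$, and the claim follows.

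We now shorten all doors, one after another, in order of increasing level. The proof of \eqref{E:sum} for the index $n$ uses only that the doors of level $\ge n$ are complete. So it is valid however the doors of lower level have been shortened. Moreover, it concerns the values of $\ell$ at finitely many times. At each step, therefore, only \eqref{E:root} and finitely many of the inequalities \eqref{E:sum} have to be protected. By the claim we can choose the gaps so small that all of them stay true throughout, with $2C$ and $c/2$. The open sets increase in this process, so the inequalities pass to the limit.

The resulting curves are disjoint simple arcs, locally finite in $R$. Those which meet $\partial R$ are vertical segments. Hence they form a slit system in $\Omega$.

7) \emph{Conclusion.} Let $E$ be the compact set of times which lie in a period of every level. Near a time in $E$, each single slit is at rest, so all $\lambda_k$ vanish on $E$. For large $n_0$, \eqref{E:sum} and \eqref{E:root} show that the Stieltjes measure $\mathrm d\ell$ gives $E$ mass at least $\lim S_n>0$. A point of $E$ is interior to its periods, so by \eqref{E:sum} it is not an atom.

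Use $t+\mathrm d\ell(E\cap[0,t])$ as the new time. The restriction of $\mathrm d\ell$ to $E$ becomes absolutely continuous. Hence $\ell$ has a positive derivative on a subset of positive measure of the image of $E$, where all $\lambda_k$ still vanish.
\end{proof}

\section*{Appendix}

\begin{lemma}\label{L:access}
Assume \eqref{E:red}. Let $x$ be a tip at time $t\notin\Ex$ and $B\ni x$ a small disk. All paths in $\Omega_t$ ending at $x$ end in the same component $V$ of $B\setminus K_t$. This component is simply connected, and the images of the paths under a Riemann map $f:V\to\D$ end at one and the same point.
\end{lemma}

\begin{proof}
Let $x\in K_t^j$. The components of $B\setminus K_t$ are simply connected, since $K_t^j\cup(\Ch\setminus B)$ is connected. By Beurling's estimate, their Riemann maps satisfy $\diam f(\beta)\le C\sqrt{\diam\beta}$ for curves $\beta$. In particular, the image of a path ending at $x$ has an endpoint.

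It suffices to compare two simple arcs ending at $x$. If they meet arbitrarily close to $x$, we are done. Otherwise their final parts can be completed to a Jordan curve which meets $K_t^j$ only at $x$. By \eqref{E:cont}, the set $K_t^j\setminus\{x\}$ lies between the connected set $\bigcup_{s<t}K_s^j$ and its closure, so it is connected. Hence one side of the Jordan curve misses $K_t^j$. On this side the two arcs can be joined by curves lying arbitrarily close to $x$. The claim follows from the estimate.
\end{proof}

\begin{lemma}\label{L:sub}
Let $L\subset\Ch\setminus\{0\}$ be compact, and suppose that each of its components contains one of the $a_j$. Let $\tO$ be the component of $\Omega\setminus L$ containing $0$, and $\tilde K$ the union of its holes containing the $a_j$. Then $L\cup(\Omega\setminus\tO)\subset\tilde K$. A path in $\Omega^*$ starting in $\tO$ meets $\tilde K$ if and only if it meets $L$.
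\end{lemma}

\begin{proof}
Add to $L$ all holes of $\Omega$ which meet $L$ or contain an $a_j$. The resulting set $L'$ is compact, and each of its components contains an $a_j$. Let $U$ be the component of $\Ch\setminus L'$ containing $0$. Each component of $\Ch\setminus U$ meets $\partial U\subset L'$, and so contains an $a_j$.

The components of $\Ch\setminus(U\cap\Omega)$ are those of $\Ch\setminus U$ and the holes of $\Omega$ lying in $U$. None of them separates two points of $U\cap\Omega$. If a closed subset of the sphere separates two points, then so does one of its components \cite[Chapter V]{Ne}. Hence $U\cap\Omega$ is connected, so $\tO=U\cap\Omega$ and $\tilde K=\Ch\setminus U$. A path can leave $U$ only through $L'$, which has the same image in $\Omega^*$ as $L$.
\end{proof}

\begin{lemma}\label{L:sier}
If all starting points of a slit system lie in $K_0$, then $K_t=K_0\cup\bigcup_k\gamma_k[0,t]$.
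\end{lemma}

\begin{proof}
We use two facts from \cite[Chapter V]{Na}. If a continuum $S$ is not contained in a closed set $F$, then every component of $S\cap F$ meets $\partial F$. By Sierpi\'nski's theorem, a continuum has no partition into countably many, and at least two, nonempty closed sets.

Suppose that $K_T^j$ contains a hole $A$ of $\Omega$ disjoint from $K_0$. Choose a closed neighbourhood $F$ of $A$ with $F\cap K_0=\emptyset$ and $\partial F\subset\Omega$. The component $S$ of $K^j_T\cap F$ containing $A$ has a point $y\in\partial F$, and $y$ lies on some $\gamma_k$. Let $F'\subset\Omega$ be a compact neighbourhood of the compact set $\gamma_k[0,T]\cap F$. The component $S'$ of $S\cap F'$ containing $y$ meets $\partial F'$. On the other hand, $S'$ is the disjoint union of the compact sets $S'\cap\gamma_i[0,T]$. So it lies in $\gamma_k[0,T]\cap F$, which is a contradiction.
\end{proof}

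\end{document}
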